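\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title[Tensor modules over $\mathfrak{sl}_{n+1}(\C)$]{Irreducible tensor modules and torsion-free modules over $\mathfrak{sl}_{n+1}(\C)$}
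\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A module over a Weyl algebra and a $\gl_n$-module $V$ give a tensor module over a Witt algebra, and hence over its subalgebra $\mathfrak{sl}_{n+1}(\C)$. For $n\ge2$ we decide when this $\mathfrak{sl}_{n+1}(\C)$-module is irreducible, for every irreducible module over the Weyl algebra (of polynomials or of Laurent polynomials), holonomic or not, and every finite-dimensional irreducible $V$. The answer depends only on the highest weight of $V$ and on the roots of a few indicial polynomials. We also show that the $\mathfrak{sl}_{n+1}(\C)$-module determines both tensor factors. As an application, we classify the irreducible $\mathfrak{sl}_{n+1}(\C)$-modules that are torsion-free of finite rank over $U(\h)$ in terms of irreducible systems of difference equations, as Block did for $\mathfrak{sl}_2(\C)$. From this we deduce a conjecture of Mendon\c ca on modules finitely generated over $U(\h)$.
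\end{abstract}

\vskip 5pt \noindent {\em 2020 Math. Subj. Class.:} 17B10, 17B20, 17B66, 16S32

\section{Introduction}

In 2013, H. Tan and K. Zhao \cite{TZ} attached a module $A_b$ over the Witt algebra $\W_n$ to each irreducible module $A$ over the Laurent Weyl algebra and each $b\in\C$, and found when it is irreducible. G. Liu, R. Lu and K. Zhao \cite{LLZ} did the same for all tensor modules $F(A,V)$ in the sense of Shen \cite{Sh}, where $b$ is replaced by an irreducible $\gl_n$-module $V$. This settled the irreducibility problem over $\W_n$.

Over the subalgebra $\mathfrak{sl}_{n+1}(\C)$ the problem has been treated one family at a time. It is solved in \cite{TZ} for $A=\Omega(\lambda_1,\dots,\lambda_n)$ and $\dim V=1$. For finite-dimensional $V$, weight modules were studied by O. Mathieu \cite{Ma}, the polynomial module by Y. Zhao and X. Xu \cite{ZX}, and exponential modules and their Fourier transforms by D. Grantcharov and K. Nguyen \cite{GN}; see also \cite{LL}. Some cases with $n=1$ are in \cite{BM}, and some with $\dim V=\infty$ are in \cite{FLLZ,GHN}. We know of no earlier criterion that applies to an arbitrary module over the Weyl algebra. Our first aim is to give one, for all finite-dimensional $V$.

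The modules of \cite{TZ} are free of rank one over $U(\h)$, and J. Nilsson \cite{N} found all modules with this property. E. Mendon\c ca \cite{Me} studied irreducible modules that are finitely generated over $U(\h)$ and whose associated almost-coherent family is irreducible. He conjectured that they all come from exponential tensor modules. He proved this for nonintegral and singular central characters and in some regular cases, which include $\mathfrak{sl}_3(\C)$. For $\mathfrak{sl}_2(\C)$ much more is known: R. Block \cite{Bl} described all irreducible $U(\h)$-torsion-free modules, and those of rank one were recently written down explicitly in \cite{GKM}. Our second aim is to extend Block's description to torsion-free modules of any finite rank over $\mathfrak{sl}_{n+1}(\C)$. A related result for $\W_n$ is in \cite{GLLZ}.

\vskip 5pt
We now fix notation. The ground field is $\C$, $\Z_+=\{0,1,2,\dots\}$, and $n\ge2$. Put $D_i=\partial/\partial t_i$, $\partial_i=t_iD_i$ and $\E=\sum_it_iD_i$. Let $\K_n^+$ be the Weyl algebra generated by $t_i,D_i$ $(1\le i\le n)$, and let $\K_n=\K_n^+[t_1^{-1},\dots,t_n^{-1}]$. The Witt algebra $\W_n$ is spanned by the $t^r\partial_j$, $r\in\Z^n$. The vector fields
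\[
e_{ij}=t_iD_j,\qquad e_{0j}=D_j,\qquad e_{i0}=-t_i\E\qquad(1\le i,j\le n)
\]
span $\g=\mathfrak{sl}_{n+1}(\C)$, whose rows and columns we number from $0$ to $n$. The $\partial_i$ span a Cartan subalgebra $\h$. We write $U=U(\g)$, and we embed $\gl_n$ in $\g$ by $E_{ij}\mapsto t_iD_j$.

Let $A$ be a $\K_n$-module, $P$ a $\K_n^+$-module and $V$ a $\gl_n$-module. The \emph{tensor modules} $F(A,V)=A\otimes V$ and $T(P,V)=P\otimes V$ are given respectively by
\[
t^r\partial_j\mapsto t^r\partial_j\otimes1+\sum_ir_it^r\otimes E_{ij},\qquad
fD_j\mapsto fD_j\otimes1+\sum_iD_i(f)\otimes E_{ij},
\]
where $f\in\C[t]=\C[t_1,\dots,t_n]$. We regard both as $\g$-modules. If $\C_b$ is the one-dimensional module with $E_{ij}\mapsto b\delta_{ij}$, then $F(A,\C_b)=A_b$.

From now on $V$ is finite-dimensional and irreducible, with highest weight $\mu=(\mu_1,\dots,\mu_n)$. Write $|\mu|=\sum_i\mu_i$ and
\[
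d_i=|\mu|+\mu_i-i,\qquad 1\le i\le n.
\]
Each $d_i-d_{i+1}$ is a positive integer. We call $V$ \emph{nonintegral} if $d_1\notin\Z$, and \emph{singular} if some $d_i$ is $0$. Otherwise $V$ is \emph{regular of type $k$}, where $k$ is the number of positive $d_i$.

Let $\K_{<m}$ be the span of the monomials $D^\kappa t^\alpha\in\K_n^+$ with $|\alpha|-|\kappa|<m$. For $0\ne v\in P$ define the \emph{indicial polynomials} $\beta,\gamma\in\C[z]$, each monic or zero, by
\begin{equation}\label{ind}
\begin{aligned}
(\beta)&=\{f: f(\E)v\in\K_{<0}v\},\\
(\gamma)&=\{f: t_j^rf(\E)v\in\K_{<r}v\text{ for all $j$ and all large $r$}\}.
\end{aligned}
\end{equation}
Then $\gamma$ divides $\beta$. Every number counts as a root of the zero polynomial. For holonomic $P$, the polynomial $\beta$ is the $b$-function used to integrate $D$-modules; it is then nonzero and can be computed with Gr\"obner bases \cite[Chapter 5]{SST}.

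\vskip 5pt
Section 2 deals with $\dim V=1$. In Section 3 we pass to arbitrary $V$ and prove our main result (Theorem \ref{main}): for irreducible $P$, the $\g$-module $T(P,V)$ is irreducible exactly in the following cases.
\[
\begin{array}{l|l}
V&P\\ \hline
\text{nonintegral}&\beta\text{ has no root in }-d_1+\Z\\
\text{singular}&\gamma\text{ has no integer root, or }P\cong\C[t]\\
\text{regular of type }0&\gamma\text{ has no integer root}\\
\text{regular of type }n&\beta\text{ has no integer root, or }P\cong\C[t]
\end{array}
\]
The criterion for $F(A,V)$ follows (Corollary \ref{laurent}). We then describe irreducible submodules in the regular case (Theorem \ref{socle}) and solve the isomorphism problem (Theorem \ref{iso}). In Section 4 we classify the irreducible $\g$-modules that are torsion-free of finite rank over $U(\h)$ (Theorem \ref{class}) and prove Mendon\c ca's conjecture (Theorem \ref{conj}).

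\section{Restricting the $\W_n$-modules $A_b$}

In this section we study the case $\dim V=1$ in homogeneous coordinates. This is an elementary form of Beilinson--Bernstein localization \cite{BB} on projective space.

We begin with a lemma on inverting one variable. For holonomic modules it belongs to the classical theory of $b$-functions of Bernstein and Kashiwara. We need it without assuming that a nonzero $b$-function exists.

\begin{lemma}\label{key}
Let $R$ be a Weyl algebra, possibly with some coordinates inverted. Let $\R=R\otimes\C\langle x,y\rangle/(yx-xy-1)$ and $\theta=xy$. Let $M$ be an $\R[x^{-1}]$-module generated by $v$, and let $\varphi$ generate the ideal
\[
\{f\in\C[z]:f(\theta)v\in xR[x,\theta]v\}.
\]
Then $\R x^rv=M$ for all $r\in\Z$ if and only if $\varphi$ has no integer root. If $M$ is irreducible over $\R[x^{-1}]$, these conditions hold if and only if $M$ is irreducible over $\R$.
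\end{lemma}

\begin{proof}
Put $\Lambda=R[x,\theta]v$ and $N_r=\R x^rv=\sum_{j\ge0}y^jx^r\Lambda$. Then $N_{r+1}\subseteq N_r$ and $M=\bigcup_rN_r$. The quotient $G=\Lambda/x\Lambda$ is a cyclic $R[\theta]$-module, and $\varphi(\theta)$ generates its annihilator in $\C[\theta]$.

Suppose that $\varphi$ has no integer root. Both $\varphi(\theta-r)x^rv=x^r\varphi(\theta)v$ and $(\theta+1)x^rv=yx^{r+1}v$ lie in $N_{r+1}$. The polynomials $\varphi(z-r)$ and $z+1$ are coprime, so $x^rv\in N_{r+1}$. Hence all $N_r$ equal $M$.

Suppose now that $\varphi$ has an integer root.

\smallskip
{\bf Claim.} There is $m\in\Z$ such that $\theta-m$ is not surjective on $G$, while $\theta-m'$ is injective on $G$ for all integers $m'>m$.

If $\varphi\ne0$, take the largest integer root of $\varphi$. Let $\varphi=0$. Since $R[\theta]$ is Noetherian, one nonzero polynomial kills the $\C[\theta]$-torsion of $G$. By generic freeness there is $0\ne f\in\C[\theta]$ such that $G[f^{-1}]$ is free over $\C[\theta,f^{-1}]$, and it is nonzero because $\varphi=0$. So every large $m$ works. This proves the claim.

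\smallskip
Take $u\in N_{-m}\cap x^{-m-1}\Lambda$, and write $u=\sum_{j=0}^Jy^jx^{-m}w_j$ with $w_j\in\Lambda$ and $J\ge1$ as small as possible. We have
\[
y^jx^{-m}w_j=x^{-m-j}(\theta-m)(\theta-m-1)\cdots(\theta-m-j+1)w_j.
\]
If $J\ge2$, the term with $j=J$ must lie in $x^{-m-J+1}\Lambda$, so the claim gives $(\theta-m)w_J\in x\Lambda$. Then $yx^{-m}w_J\in x^{-m}\Lambda$, and $J$ can be lowered. Therefore $J=1$ and $u\in x^{-m-1}((\theta-m)\Lambda+x\Lambda)$. By the claim this is a proper subspace of $x^{-m-1}\Lambda$. Thus $N_{-m}\ne M$.

Finally, if $M$ is irreducible over $\R[x^{-1}]$, every nonzero $\R$-submodule $N$ satisfies $\bigcup_rx^{-r}N=M$, and so contains some $N_r$. The last assertion follows.
\end{proof}

Next we reduce $F(A,V)$ to $T(P,V)$. Let $A^{(b)}$ be the twist of $A$ in which $t_i$ acts as before and $D_i$ acts as $t_i^{-1}(\partial_i-b)$. For $0\ne v\in A^{(b)}$ and $1\le i\le n$, define $\beta_i\in\C[z]$ by
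\[
(\beta_i)=\big\{f:f(t_iD_i)v\in\operatorname{span}\{D^\kappa t^\alpha v:\alpha,\kappa\in\Z_+^n,\ \alpha_i>\kappa_i\}\big\}.
\]

\begin{lemma}\label{FT}
\begin{enumerate}[(i)]
\item If $b\in\mu_1+\Z$, then $F(A,V)\cong T(A^{(b)},V)$, naturally in $A$.
\item Let $A$ be irreducible over $\K_n$. Then $A^{(b)}$ is irreducible over $\K_n^+$ if and only if none of $\beta_1,\dots,\beta_n$ has an integer root.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $w\in V$ of weight $\nu$, send $a\otimes w$ to $t^ca\otimes w$, where $c_i=b-\nu_i\in\Z$. In $T(A^{(b)},V)$, the field $t^r\partial_j=t^rt_jD_j$ maps $t^ca\otimes w$ to
\[
t^ct^r(\partial_j-\nu_j)a\otimes w+\sum_i(r_i+\delta_{ij})\,t^ct_jt_i^{-1}t^ra\otimes E_{ij}w,
\]
where $\partial_j$ acts as on $A$. The terms with $\nu_j$ and $\delta_{ij}$ cancel, and what remains is the image of $t^r\partial_j(a\otimes w)$.

(ii) Necessity is Lemma \ref{key} with $x=t_i$ and $\R=\K_n^+$. For sufficiency, apply that lemma with $x=t_i$ and $\R=\K_n^+[t_1^{-1},\dots,t_{i-1}^{-1}]$ for $i=n,\dots,1$ in turn. At each step $\varphi$ divides $\beta_i$.
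\end{proof}

Let $\D$ be the Weyl algebra in $x_0,\dots,x_n$ and $y_i=\partial/\partial x_i$. Given a $\K_n^+$-module $P$ and a coset of $\Z$ in $\C$, let $M(P)=\bigoplus_sx_0^sP$, where $s$ runs over the coset. This is a $\D[x_0^{-1}]$-module, with $x_0$ acting in the evident way and
\[
x_i(x_0^sp)=x_0^{s+1}t_ip,\quad y_i(x_0^sp)=x_0^{s-1}D_ip,\quad y_0(x_0^sp)=x_0^{s-1}(s-\E)p
\]
for $1\le i\le n$. For a $\D$-subquotient $N$ of $M(P)$, let $N_s$ be the $s$-eigenspace of $\sum_{i=0}^nx_iy_i$. Let $\g$ act by $e_{ij}\mapsto x_iy_j$ for $i\ne j$. The formulas above give
\[
M(P)_s=x_0^sP\cong T(P,\C_{-s/(n+1)}).
\]

We shall use two remarks. First, the $x_iy_j$ generate the degree zero part of $\D$, so
\begin{equation}\label{gen}
(\D W)_s=W\quad\text{for every $\g$-submodule }W\subseteq M(P)_s.
\end{equation}
Second, let $\mathcal O=\D/\sum\D y_i$ and $\Delta=\D/\sum\D x_i$. Their degrees are the integers $\ge0$ and the integers $\le-n-1$, respectively. By Kashiwara's lemma, a $\D$-module on which all $y_i$ (respectively all $x_i$) are locally nilpotent is a direct sum of copies of $\mathcal O$ (respectively $\Delta$). If $N_s=0$, then $\bigoplus_{r>0}N_{s+r}$ and $\bigoplus_{r<0}N_{s+r}$ are submodules of these two kinds. Hence
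\begin{equation}\label{gap}
N_s=0\ \Longrightarrow\ N\text{ is a direct sum of copies of $\mathcal O$ and $\Delta$}.
\end{equation}
Since $x_0$ is injective on $M(P)$, a nonzero \emph{submodule} $N$ with $N_s=0$ contains $\mathcal O$. In that case $s$ is a negative integer and $P$ has a nonzero vector killed by all $D_i$.

\begin{proposition}\label{rankone}
Let $P$ be an irreducible $\K_n^+$-module and $0\ne v\in P$. The $\g$-module $M(P)_s$ is irreducible if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $s\notin\Z$, and $\beta$ has no root in $s+\Z$;
\item $s\in\{-1,\dots,-n\}$, and $\gamma$ has no integer root or $P\cong\C[t]$;
\item $s\in\Z_+$, and $\gamma$ has no integer root;
\item $s\in-n-1-\Z_+$, and $\beta$ has no integer root or $P\cong\C[t]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $M=M(P)$. It is irreducible over $\D[x_0^{-1}]$.

{\bf Case 1.} $P\cong\C[t]$ and $s$ is a negative integer.

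Here $M=\mathcal O[x_0^{-1}]$. The $\D$-module $M/\mathcal O$ is irreducible and $\mathcal O_s=0$. By \eqref{gen}, $M_s$ is irreducible.

{\bf Case 2.} All other pairs $(P,s)$.

Now $N_s\ne0$ for every nonzero $\D$-submodule $N$ of $M$. Put $u=x_0^sv$ and $Q^r=M/\D x_0^ru$. Every nonzero $\D$-submodule contains some $x_0^ru$. So by \eqref{gen}, $M_s$ is irreducible if and only if $Q^r_s=0$ for all $r$. Since $x_0$ is locally nilpotent on $Q^r$, the module $\mathcal O$ does not occur in $Q^r$. By \eqref{gap}, the condition $Q^r_s=0$ is therefore equivalent to
\begin{enumerate}[(a)]
\item $Q^r=0$, if $s\notin\Z$ or $s\in-n-1-\Z_+$;
\item $Q^r[x_j^{-1}]=0$ for $1\le j\le n$, if $s\in-n+\Z_+$.
\end{enumerate}

Let $R$ be the Weyl algebra in $x_1,\dots,x_n$ and let $\theta=x_0y_0$. Then $f(\theta)u=x_0^sf(s-\E)v$ and
\[
x_0R[x_0,\theta]u=\bigoplus_{m\in\Z}x_0^{s+m}\K_{<m}v.
\]
So the polynomial of Lemma \ref{key} for $(M,u)$ is $\beta(s-z)$. Hence (a) holds for all $r$ if and only if $\beta$ has no root in $s+\Z$.

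For (b), apply Lemma \ref{key} to $M[x_j^{-1}]$ and $R[x_j^{-1}]$. Its polynomial is $\gamma_j(s-z)$, where $\gamma_j$ generates the ideal of all $f$ with $t_j^rf(\E)v\in\K_{<r}v$ for large $r$. Since $\gamma$ is the least common multiple of the $\gamma_j$, condition (b) holds for all $r$ if and only if $\gamma$ has no integer root.
\end{proof}

The same two remarks settle the isomorphism problem for $\dim V=1$.

\begin{proposition}\label{isoone}
Let $P,P'$ be both irreducible over $\K_n^+$, or both irreducible over $\K_n$. If $M(P)_s\cong M(P')_s$ as $\g$-modules, then $P\cong P'$.
\end{proposition}

\begin{proof}
Put $\xi=x_0$ in the first case and $\xi=x_0x_1\cdots x_n$ in the second. Let $\Gamma\subseteq M(P\oplus P')_s$ be the graph of an isomorphism, and let $N=\D\Gamma$. Then $N[\xi^{-1}]=M(P'')$ for a submodule $P''$ of $P\oplus P'$ that projects onto both summands.

Assume $P\ncong P'$. Then $P''=P\oplus P'$, so $N\cap M(P)$ and $N\cap M(P')$ are nonzero. Both vanish in degree $s$, because $N_s=\Gamma$. Hence each of $P,P'$ has a nonzero vector killed by all $D_i$. So both are isomorphic to the natural module of polynomials or Laurent polynomials, a contradiction.
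\end{proof}

\section{Irreducible tensor modules over $\mathfrak{sl}_{n+1}(\C)$}

In this section we reach arbitrary $V$ by means of translation functors. They were used for the same purpose for exponential modules in \cite{GN}.

Identify $\h^*$ with $\C^{n+1}/\C(1,\dots,1)$, and put
\[
\rho=(0,-1,\dots,-n),\qquad\ell(V)=(0,d_1,\dots,d_n).
\]
Let $\chi_\ell$ be the central character of the Verma module with highest weight $\ell-\rho$. Write $\ell'\preceq\ell$ if $\ell'-\ell$ is integral and $\ell_i-\ell_j\in\Z_+$ always implies $\ell_i'-\ell_j'\in\Z_+$. In this case let $Z$ be the finite-dimensional irreducible $\g$-module with extremal weight $\ell'-\ell$. For $X$ with generalized central character $\chi_\ell$, let $\Theta_\ell^{\ell'}X$ be the summand of $X\otimes Z$ with generalized central character $\chi_{\ell'}$. This functor is exact, and it does not change if $\ell,\ell'$ are permuted simultaneously. We recall two facts.
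\begin{enumerate}
\item[(T1)] The only weight $\nu$ of $Z$ for which $\ell+\nu$ is a permutation of $\ell'$ is $\ell'-\ell$; see \cite[\S7.5]{H}.
\item[(T2)] If also $\ell\preceq\ell'$, then $\Theta_\ell^{\ell'}$ is an equivalence between the categories of all $\g$-modules with generalized central characters $\chi_\ell$ and $\chi_{\ell'}$; see \cite[\S4]{BG}.
\end{enumerate}

\begin{lemma}\label{trans}
Let $P$ be any $\K_n^+$-module and $\ell=\ell(V)$.
\begin{enumerate}[(i)]
\item $T(P,V)$ has central character $\chi_\ell$.
\item Let $Z$ be a finite-dimensional irreducible $\g$-module, with $\E$-eigenspaces $Z_0,Z_1,\dots$ listed by increasing eigenvalue. Then $T(P,V)\otimes Z$ has a filtration with factors $T(P,V\otimes Z_a)$. The top factor is $T(P,V\otimes Z_0)$, and the projection onto it is the identity on $P\otimes V\otimes Z_0$.
\item Let $\ell'\preceq\ell$. If $\ell'=\ell(V')$ for some $V'$, then $\Theta_\ell^{\ell'}T(P,V)\cong T(P,V')$, naturally in $P$. Otherwise $\Theta_\ell^{\ell'}T(P,V)=0$.
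\end{enumerate}
\end{lemma}

\begin{proof}
(i) The image in $\K_n^+\otimes\End V$ of a central element of $U$ commutes with all $D_j\otimes1$ and with $\E\otimes1$. So it lies in $\End V$, and it is a scalar by Schur's lemma. The scalar can be read off in $T(\C[t],V)$, which has a highest weight vector of weight $(-|\mu|,\mu_1,\dots,\mu_n)=\ell-\rho$.

(ii) Let $\sigma=\sum_jt_j\otimes1\otimes e_{0j}$, a nilpotent operator on $P\otimes V\otimes Z$. Let $\xi=\sum_jf_jD_j\in\g$ have quadratic part $\xi'$, and let $\xi_T$ be its action on $T(P,V)$. Then
\[
e^\sigma(\xi_T\otimes1)e^{-\sigma}=\xi_T\otimes1-\sum_jf_j\otimes1\otimes e_{0j},
\]
while Taylor's formula gives
\[
e^\sigma(1\otimes1\otimes\xi)e^{-\sigma}=\sum_jf_j\otimes1\otimes e_{0j}+\sum_{i,j}D_i(f_j)\otimes1\otimes e_{ij}+1\otimes1\otimes\xi'.
\]
The sum is the action of $\xi$ on $\bigoplus_aT(P,V\otimes Z_a)$ plus the term $\xi'$, which raises $a$. This gives the filtration. The last assertion holds because $e_{0j}Z_0=0$.

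(iii) Let $\operatorname{ch}(\cdot)$ be the expression in Weyl's character formula for $\gl_n$. The character of $V\otimes Z$ is $\sum_\nu\operatorname{ch}(\mu+\nu)$, summed over the weights of $Z$ with multiplicity. Each term is zero or, up to sign, the character of a module $V''$ with $\ell(V'')$ a permutation of $\ell+\nu$. By (i), (ii) and (T1), only $\nu=\ell'-\ell$ contributes to the central character $\chi_{\ell'}$, and this weight has multiplicity one. We have $\ell'_i-\ell'_{i+1}\in\Z_+$ for $1\le i<n$. If all these differences are positive, the term is the character of $V'$. Otherwise it is zero.
\end{proof}

The module $M(P)_s$ corresponds to $\ell=(0,-s-1,\dots,-s-n)$. So if $V$ is not regular, (T2) and Lemma \ref{trans} give an equivalence of categories under which
\begin{equation}\label{nonreg}
T(P,V)\longmapsto
\begin{cases}
M(P)_{-d_1-1}&\text{if $V$ is nonintegral},\\
M(P)_{-k}&\text{if }d_k=0.
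\end{cases}
\end{equation}
Such a $V$ is determined by $\chi_{\ell(V)}$. Indeed, since $n\ge2$, the zeroth coordinate of $\ell(V)$ is either the only one not congruent to any other modulo $\Z$, or the repeated one.

A regular integral central character $\chi$ arises from exactly $n+1$ modules $V^0,\dots,V^n$. Here $V^k$ has type $k$, and $\ell(V^k)$ is obtained from the decreasing representative by moving its coordinate with index $k$ to the front. The highest weights of all $V^k$ have entries in one coset of $\Z$. This is because the vectors $(-|\mu|,\mu_1-1,\dots,\mu_n-n)$ have the same sum, and so are permutations of each other. For $\chi=\chi_\rho$ we have $V^k=\bigwedge^k\C^n$. Put $\Omega^k(P)=T(P,\bigwedge^k\C^n)$. Then a single equivalence $\Psi$ satisfies
\begin{equation}\label{reg}
\Psi\,\Omega^k(P)\cong T(P,V^k),\qquad0\le k\le n,
\end{equation}
and $Z_\chi=\Psi\C$ is the finite-dimensional irreducible module with central character $\chi$.

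The $\Omega^k(P)$ form the de Rham complex of $P$, with differential $\dd(p\otimes\omega)=\sum_iD_ip\otimes e_i\wedge\omega$, and $\g$ acts by Lie derivatives. So $\dd$ commutes with $\g$, and by Cartan's formula $\g$ acts trivially on the cohomology $H^k(P)$.

We are ready for the main theorem.

\begin{theorem}\label{main}
Let $P$ be an irreducible $\K_n^+$-module, and let $\beta,\gamma$ be the polynomials \eqref{ind} of any nonzero vector of $P$. Let $V$ be a finite-dimensional irreducible $\gl_n$-module. Then $T(P,V)$ is irreducible over $\mathfrak{sl}_{n+1}(\C)$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $V$ is nonintegral, and $\beta$ has no root in $-d_1+\Z$;
\item $V$ is singular, and $\gamma$ has no integer root or $P\cong\C[t]$;
\item $V$ is regular of type $0$, and $\gamma$ has no integer root;
\item $V$ is regular of type $n$, and $\beta$ has no integer root or $P\cong\C[t]$.
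\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Omega^0(P)=M(P)_0$ and $\Omega^n(P)=M(P)_{-n-1}$. So \eqref{nonreg}, \eqref{reg} and Proposition \ref{rankone} cover every $V$ that is not regular of type $k$ with $0<k<n$. No $D_i$ annihilates $P$, so $\dd\ne0$ on $\Omega^j(P)$ for $j<n$. Hence $0\ne\dd\Omega^{k-1}(P)\subseteq\ker\dd\ne\Omega^k(P)$ for $0<k<n$, and $T(P,V^k)$ is reducible.
\end{proof}

A nonzero proper submodule of $P$ gives one of $T(P,V)$. Therefore Lemma \ref{FT} yields the criterion for $\W_n$-modules.

\begin{corollary}\label{laurent}
Let $A$ be an irreducible $\K_n$-module, $b\in\mu_1+\Z$ and $0\ne v\in A^{(b)}$. Then $F(A,V)$ is irreducible over $\mathfrak{sl}_{n+1}(\C)$ if and only if $\beta_1,\dots,\beta_n$ have no integer roots and $P=A^{(b)}$ satisfies one of (i)--(iv) of Theorem \ref{main}. The alternative $P\cong\C[t]$ does not occur here.
\end{corollary}

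Let us look more closely at the regular case. For $1\le i\le n$ let $\Theta_i=\Theta_\rho^{\rho'}$, where $\rho'$ is obtained by subtracting $1$ from the first $i$ coordinates of $\rho$. Here $Z=\bigwedge^i(\C^{n+1})^*$. Lemma \ref{trans} gives
\begin{equation}\label{wall}
\Theta_i\Omega^k(P)\cong
\begin{cases}
M(P)_{-i}&\text{if }i\in\{k,k+1\},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
We need the following standard property of these functors.
\begin{enumerate}
\item[(T3)] A module $X$ with central character $\chi_\rho$ is killed by all $\Theta_i$ if and only if $\g X=0$.
\end{enumerate}
For irreducible highest weight modules this is \cite[\S7.9]{H}. In general, the vanishing of $\Theta_iX$ passes to every module with annihilator containing $\Ann X$. Every primitive ideal is the annihilator of an irreducible highest weight module \cite{Du}. So if all $\Theta_iX$ vanish, no primitive ideal other than $\g U$ contains $\Ann X$. As $U$ is a Noetherian Jacobson ring and $(\g U)^2=\g U$, we get $\g X=0$.

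Put $L^k=\dd\Omega^{k-1}(P)$ for $1\le k\le n$, and $L^0=L^{n+1}=0$. Let $L(P,V^k)=\Psi L^k$, a submodule of $T(P,V^k)$, and let $L(P,V^{n+1})=0$.

\begin{lemma}\label{ess}
Let $P$ be any $\K_n^+$-module and $1\le k\le n$. Then $\Theta_iL^k=0$ for $i\ne k$, and $\Theta_k(\Omega^k(P)/L^k)=0$. Every nonzero submodule $N$ of $\Omega^k(P)$ satisfies $\Theta_kN\ne0$ and $N\cap L^k\ne0$.
\end{lemma}

\begin{proof}
The module $L^k$ is a submodule of $\Omega^k(P)$ and a quotient of $\Omega^{k-1}(P)$, so \eqref{wall} gives the first assertion. The second follows from the first and the exact sequence
\begin{equation}\label{seq}
0\to H^k(P)\to\Omega^k(P)/L^k\to L^{k+1}\to0.
\end{equation}

For $Z=\bigwedge^k(\C^{n+1})^*$ we have $Z_0\cong(\bigwedge^k\C^n)^*\otimes\C_{k/(n+1)}$. Lemma \ref{trans}(ii) gives a homomorphism $\Omega^k(P)\otimes Z\to M(P)_{-k}$, which on $\Omega^k(P)\otimes Z_0$ is the contraction of $\bigwedge^k\C^n$ with its dual. It is therefore nonzero on $N\otimes Z$, and $\Theta_kN\ne0$. In particular $N$ does not embed in $\Omega^k(P)/L^k$.
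\end{proof}

\begin{theorem}\label{socle}
Let $P$ be an irreducible $\K_n^+$-module such that $\gamma$ has no integer root or $P\cong\C[t]$. For $1\le k\le n$, the module $L(P,V^k)$ is irreducible and lies in every nonzero submodule of $T(P,V^k)$. There is an exact sequence
\[
0\to H^k(P)\otimes Z_\chi\to T(P,V^k)/L(P,V^k)\to L(P,V^{k+1})\to0.
\]
\end{theorem}

\begin{proof}
By \eqref{reg}, \eqref{seq} and Lemma \ref{ess}, it is enough to show that $L^k$ is irreducible. Let $N$ be a nonzero submodule of $L^k$. By Proposition \ref{rankone}, $\Theta_kL^k\cong M(P)_{-k}$ is irreducible, so $\Theta_kN=\Theta_kL^k$. Thus all $\Theta_i$ kill $L^k/N$, and $\g L^k\subseteq N$ by (T3).

On $\Omega^{k-1}(P)$ the element $\E\in\g$ acts as $\sum_iD_it_i+k-1-n$, and $e_{0i}$ acts as $D_i$. Since $k-1\ne n$, we get $\g\Omega^{k-1}(P)=\Omega^{k-1}(P)$. Hence $\g L^k=L^k$ and $N=L^k$.
\end{proof}

Now we turn to isomorphisms. The tensor modules below need not be irreducible.

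\begin{theorem}\label{iso}
Let $P,P'$ be irreducible $\K_n^+$-modules, and let $V,V'$ be finite-dimensional irreducible $\gl_n$-modules. Then $T(P,V)\cong T(P',V')$ over $\mathfrak{sl}_{n+1}(\C)$ if and only if $P\cong P'$ and $V\cong V'$. The same holds for $F(A,V)$ and $F(A',V')$ with $A,A'$ irreducible over $\K_n$.
\end{theorem}

\begin{proof}
Suppose that the tensor modules are isomorphic. Then their central characters agree. If $V$ is not regular, then $V\cong V'$, and \eqref{nonreg} gives $M(P)_s\cong M(P')_s$ for some $s$. If $V$ is regular, then $\Omega^k(P)\cong\Omega^{k'}(P')$, where $k,k'$ are the types of $V,V'$. Since $n\ge2$, the set $\{k,k+1\}\cap\{1,\dots,n\}$ determines $k$. So \eqref{wall} gives $k=k'$ and $M(P)_{-i}\cong M(P')_{-i}$ for some $i$. In both cases $P\cong P'$ by Proposition \ref{isoone}.

For $F(A,V)$ and $F(A',V')$, use the same argument with the irreducible $\K_n$-modules $A^{(\mu_1)}$ and $A'^{(\mu_1')}$. The converse is clear.
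\end{proof}

\noindent{\bf Example 1.} The module $A=\Omega(\lambda_1,\dots,\lambda_n)$ of \cite{TZ} has a generator $v$ with $t_iv=\lambda_iv$ and $\lambda_i\ne0$. Clearly $\beta_i=\gamma=1$. The module $P=A^{(b)}$ is free over $\C[D_1,\dots,D_n]$ with basis $v$, and $(\E+n)v=\sum_i\lambda_iD_iv$. So $\beta=z+n$, $H^n(P)=\C$, and $H^k(P)=0$ for $k<n$. Hence $F(A,V)$ is reducible exactly when $V$ is regular of type $k\ge1$, and then it has exactly one nonzero proper submodule. For $V=\C_{1-a}$ this happens when $a\in-\frac1{n+1}\Z_+$, and the quotient is $Z_\chi$. This is the case treated in \cite[Theorem 16 and Corollary 17]{TZ}.

\medskip
\noindent{\bf Example 2.} Let $P=P_1\otimes\cdots\otimes P_n$ and $v=v_1\otimes\cdots\otimes v_n$, with $P_i$ irreducible over the Weyl algebra in $t_i$. In general, $\beta$ is the minimal polynomial of the operator on $\bigoplus_m\K_{<m+1}v/\K_{<m}v$ that acts as $\E-m$ on the $m$th summand. Here this space is the tensor product of the corresponding spaces for the $v_i$. So the roots of $\beta$ are the sums $z_1+\dots+z_n$, where $z_i$ is a root of the one-variable polynomial of $v_i$.

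\medskip
\noindent{\bf Example 3.} Let $\pi=t_1\cdots t_n$, and let $A=\C[t_1^{\pm1},\dots,t_n^{\pm1}]v$ with $\partial_iv=\pi v$, as in \cite[Example 5]{TZ}. We show that $F(A,V)$ is irreducible over $\g$ if and only if $V$ is nonintegral. For $A_b$ this means $(n+1)b\notin\Z$.

If $\mu_1\in\Z$, then $d_1\in\Z$ and $\C[t]v$ is a proper submodule of $A^{(0)}$. Let $b=\mu_1\notin\Z$. In $P=A^{(b)}$ we have $(t_iD_i+b)v=\pi v$, so $\beta_i$ divides $z+b$. Moreover
\[
(\E/n+1)^nv=D_1\cdots D_n\pi v=D_1\cdots D_n(t_1D_1+b)v\in\K_{<0}v,
\]
so $\beta$ and $\gamma$ divide $(z+n)^n$. It remains to see that $\gamma\ne1$. Define $c_k$ for $k\in\Z$ by $c_0=1$ and $c_{k+1}=(b-k-1)c_k$. Given $r$, let $\phi$ be the linear form on $P$ with $\phi(t_1^r\pi^kv)=c_k$ that vanishes on all other monomials. Then $\phi(D_2P)=0$. If $|\alpha|-|\kappa|<r$ and $\phi(D^\kappa t^\alpha v)\ne0$, then $t^{\alpha-\kappa}=t_1^r\pi^k$ with $k<0$. This forces $\kappa_2>0$, a contradiction. Hence $t_1^rv\notin\K_{<r}v$.

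\medskip
\noindent{\bf Example 4.} For a very general $p\in\K_n^+$ of total degree $m\ge4$, the module $P=\K_n^+/\K_n^+p$ is irreducible and not holonomic \cite{BL,Lu}. For the grading $\deg t_i=1$, $\deg D_i=-1$, the top component of $p$ is a form $q(t)$ of degree $m$. Take $v$ to be the class of $1$. If $\gamma\ne0$, then $t_j^r\gamma(\E)\in\K_n^+q$ for all $j$ and large $r$. Passing to symbols, $q$ divides $t_j^r(\sum_it_i\xi_i)^{\deg\gamma}$ for all $j$, which is impossible. So $\beta=\gamma=0$, and $T(P,V)$ is reducible over $\g$ for every $V$.

\section{Torsion-free modules over $\mathfrak{sl}_{n+1}(\C)$}

In this section we show that tensor modules account for all irreducible $\g$-modules that are torsion-free of finite rank over $S=U(\h)=\C[\partial_1,\dots,\partial_n]$. Following Block \cite{Bl}, we invert the nonzero elements of $S$.

Let $\F$ be the field of fractions of $S$. Both $U=\bigoplus_{r\in\Z^n}U_r$ and $\K_n$ are graded by $\h$-weights, so we have Ore localizations
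\[
\widehat U=\F\otimes_SU,\qquad\B=\F\otimes_S\K_n=\bigoplus_{r\in\Z^n}\F t^r.
\]
The \emph{rank} of a $\g$-module $X$ is $\dim_\F(\F\otimes_SX)$. A \emph{difference module} is a $\B$-module of finite dimension over $\F$, that is, a compatible system of linear difference equations with rational coefficients.

Call $V$ \emph{admissible} if it is not regular of type $0$. For admissible $V$ and a $\K_n$-module $A$, we define a submodule $F'(A,V)$ of $F(A,V)$ as the image of a homomorphism
\[
\delta:F(A,V^-)\to F(A,V).
\]
If $V$ is not regular, then $V^-=V$ and $\delta$ is the identity. If $V=V^k$, then $V^-=V^{k-1}$, and $\delta$ is $\Psi\dd$ transported by Lemma \ref{FT}(i); thus $F'(A,V)\cong L(A^{(b)},V)$. The map $\delta$ is natural in $A$, so it is given by an element of $\K_n\otimes\Hom(V^-,V)$. Since it commutes with $\h$, it is a matrix over $S$. Let $m=m(V)\ge1$ be the rank of this matrix over $\F$. For nonregular $V$ it is $\dim V$.

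The $(\widehat U,\B)$-bimodule $Y(V)=F'(\B,V)$ is free of rank $m$ over $\B$, and is a direct summand of the right $\B$-module $\B\otimes V$. Hence $F'(Q,V)\cong Y(V)\otimes_\B Q$ for every $\B$-module $Q$.

\begin{lemma}\label{onto}
For admissible $V$, the homomorphism $\widehat U\to\End_\B Y(V)\cong\Mat_m(\B)$ is surjective.
\end{lemma}

\begin{proof}
For $\alpha\in\C^n$ let $A(\alpha)=t^\alpha\C[t_1^{\pm1},\dots,t_n^{\pm1}]$. For the vector $t^\alpha\in A(\alpha)^{(b)}$, the polynomial $\beta_i$ divides $z-\alpha_i+b$, and $\beta,\gamma$ divide $z-|\alpha|+nb$. Choose $\alpha$ outside a suitable countable union of hypersurfaces. Then $F'(A(\alpha),V)$ is irreducible by Lemma \ref{FT} and Theorems \ref{main} and \ref{socle}. Its weight spaces are the images of the matrices $\delta(\alpha+r)$, $r\in\Z^n$, and all have dimension $m$. By the density theorem, $U_r$ induces every linear map from the weight space $\alpha$ to the weight space $\alpha+r$.

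For $u\in U_r$, write the composite of $\delta$ with the action of $u$ as $t^rC_u$, where $C_u$ is a matrix over $S$. We have shown that the matrices $C_u(\alpha)$ span a space of dimension $m^2$. So there are $m^2$ matrices $C_u$ that are linearly independent over $\F$. The corresponding elements $u$ are then $\F$-independent in the degree $r$ part $\Mat_m(\F)t^r$ of $\End_\B Y(V)$, and hence span it.
\end{proof}

\begin{theorem}\label{class}
Let $Q$ be an irreducible difference module and let $V$ be admissible. Then $F(Q,V)$ has an irreducible $\g$-submodule $X(Q,V)$ that lies in every nonzero $\g$-submodule. Its rank is $m(V)\dim_\F Q$. The map
\[
(Q,V)\mapsto X(Q,V)
\]
is a bijection from the isomorphism classes of such pairs to the isomorphism classes of irreducible $\mathfrak{sl}_{n+1}(\C)$-modules that are torsion-free of finite rank over $U(\h)$.
\end{theorem}

\begin{proof}
By Lemma \ref{onto} and Morita equivalence, $F'(Q,V)$ is irreducible over $\widehat U$, of dimension $m\dim_\F Q$ over $\F$. So each of its nonzero $\g$-submodules spans it over $\F$, and any two of them have nonzero intersection. By Lemma \ref{ess}, any two nonzero $\g$-submodules of $F(Q,V)$ have nonzero intersection. For the first two assertions it remains to find one irreducible submodule.

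Every nonzero difference module contains a nonzero holonomic $\K_n$-submodule \cite[Th\'eor\`eme 1.2.1]{LS}. Let $A\subseteq Q$ be one. Finitely generated $\g$-submodules of $F(A,V)$ have Gelfand--Kirillov dimension at most $n$. On the other hand, an infinite-dimensional finitely generated $\g$-module has Gelfand--Kirillov dimension at least $n$, because its associated variety is coisotropic \cite{Ga} and nonzero coadjoint orbits have dimension at least $2n$. Choose a nonzero finitely generated submodule $N\subseteq F(A,V)$ of least multiplicity. It is infinite-dimensional, being torsion-free, and all its proper quotients are finite-dimensional. They have the same central character, so one ideal $J$ of finite codimension in $U$ kills them all. Then $JN$ is nonzero and lies in every nonzero submodule of $N$. So it is irreducible.

Next suppose that $X(Q,V)\cong X(Q',V')$. The central character determines $V$ unless $V$ is regular. In the regular case, Lemma \ref{ess} shows that the type of $V$ is the only $i$ with $\Theta_i\Psi^{-1}X(Q,V)\ne0$. So $V\cong V'$. Localizing, we get $Y(V)\otimes_\B Q\cong Y(V)\otimes_\B Q'$, and $Q\cong Q'$ by Lemma \ref{onto}.

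Finally, let $X$ be irreducible and torsion-free of finite rank $p$, and let $I=\Ann X$. The algebra $U_0/(I\cap U_0)$ embeds in $\Mat_p(\F)$, so it satisfies the standard identity of degree $2p$. By \cite{Du}, $I$ is the annihilator of an irreducible highest weight module $L$, which must be infinite-dimensional. The nonzero weight spaces of $L$ are irreducible $U_0$-modules, so their dimensions are at most $p$. By Mathieu \cite[\S\S4, 11]{Ma}, every infinite-dimensional irreducible weight $\g$-module with bounded multiplicities is a subquotient of some $F(A(\alpha),V')$, with $V'$ finite-dimensional and irreducible. So $I$ contains the kernel of $U\to\K_n\otimes\End V'$, which is $\Ann F(\B,V')$.

If $V'$ is not regular, then $F(\B,V')=Y(V')$. Let $V'=V^k$. The cohomology of the complex $F(\B,V^\bullet)$ is both a vector space over $\F$ and a sum of finite-dimensional $\g$-modules, so it vanishes. Hence $F(\B,V^k)$ is an extension of $Y(V^{k+1})$ by $Y(V^k)$, where $Y(V^0)=Y(V^{n+1})=0$. Since $I$ is prime, in either case $I\supseteq\Ann_UY(V)$ for some admissible $V$. The ideal $I$ is graded, so it also kills the irreducible $\widehat U$-module $\F\otimes_SX$. By Lemma \ref{onto}, this module is $F'(Q,V)$ for an irreducible difference module $Q$. Thus $X\cong X(Q,V)$.
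\end{proof}

We apply this to the category $\mathfrak A^{\rm irr}$ of \cite{Me}. Its modules $X$ are finitely generated over $S$, and the almost-coherent family $\bigoplus_{\mathfrak m}X/\mathfrak mX$ is irreducible, where $\mathfrak m$ runs over the maximal ideals of $S$. In particular, some $X/\mathfrak mX$ is an irreducible $U_0$-module. The infinite-dimensional irreducible modules in this category are torsion-free \cite{Me}.

The exponential tensor modules of \cite{GN,Me} include the modules $T(P,V)$ with
\begin{equation}\label{exp}
P=\K_n^+\Big/\sum_i\K_n^+(p_i-\lambda_i),\qquad p_i\in\{t_i,D_i\},\quad\lambda_i\in\C^*.
\end{equation}
Let $X^\tau$ be the twist of $X$ by the automorphism $\tau:\xi\mapsto-\xi^T$ of $\g$. The next theorem proves Mendon\c ca's conjecture, read up to this twist, which is needed already in rank one \cite{N}. The idea of translating to rank one is his, and the computation in rank one is essentially Nilsson's.

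\begin{theorem}\label{conj}
Let $X$ be an irreducible $\g$-module that is finitely generated and torsion-free over $S$. Suppose that $X/\mathfrak mX$ is an irreducible $U_0$-module for some maximal ideal $\mathfrak m$. Then $X$ or $X^\tau$ is isomorphic to a submodule of $T(P,V)$, with $P$ as in \eqref{exp} and $V$ admissible.
\end{theorem}

\begin{proof}
Write $X=X(Q,V)$ and $b=\mu_1$. The algebra $U_0$ acts on $X$ through its image in $\Mat_m(\F)$, which satisfies the standard identity of degree $2m$. So
\[
m\ge\dim X/\mathfrak mX\ge\operatorname{rank}X=m\dim_\F Q,
\]
and $\dim_\F Q=1$.

Apply to $X$ the equivalence \eqref{nonreg}, or the functor $\Theta_k\Psi^{-1}$ if $V$ is regular of type $k$. By Lemma \ref{ess} the result is a nonzero submodule $X'\subseteq M(Q^{(b)})_s$, where $s\notin\Z$ or $s\in\{-1,\dots,-n\}$. It is a summand of $X\otimes Z$ for a finite-dimensional $Z$, so it is finitely generated over $S$. Hence $X'=Jw$ for a vector $w$ and an ideal $J\subseteq S$ with greatest common divisor $1$. For a root vector $e$ we have $eJw=J'ew$, where $J'$ is a shift of $J$. It follows that $ew\in Sw$.

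Identify $M(Q^{(b)})_s$ with $Q^{(b)}$. Put $\theta_i=t_iD_i$ and $\theta_0=s-\E$, and write $t_iw=q_iw$ with $q_i\in\F$. Since $e_{i0}w=(\theta_0+1)q_iw$ and $\theta_iw=t_ie_{0i}w$, both $(\theta_0+1)q_i$ and $\theta_i/q_i$ are polynomials. Their product is $\theta_i(\theta_0+1)$, so
\[
q_i=c_i\theta_i^{\varepsilon_i}(\theta_0+1)^{-\eta_i},\qquad c_i\in\C^*,\quad\varepsilon_i,\eta_i\in\{0,1\}.
\]
The relations $t_it_jw=t_jt_iw$ show that all $\eta_i$ have the same value $\eta$. Therefore
\begin{equation}\label{roots}
e_{i0}w=c_i\theta_i^{\varepsilon_i}(\theta_0+1)^{1-\eta}w,\qquad e_{0i}w=c_i^{-1}(\theta_i+1)^{1-\varepsilon_i}\theta_0^\eta w.
\end{equation}

{\bf Case 1.} $\eta=0$.

For each $i$ we have $t_iw=c_iw$ or $D_iw=c_i^{-1}w$. The modules \eqref{exp} are irreducible, so $P=\K_n^+w$ is one of them. Now $T(P,V)$ is a nonzero submodule of $T(Q^{(b)},V)\cong F(Q,V)$, so it contains $X$.

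{\bf Case 2.} $\eta=1$.

The module $X^\tau$ also satisfies our hypotheses, so $X^\tau=X(Q_1,V_1)$ with $\dim_\F Q_1=1$. Write $F(Q_1,V_1)\cong T(P_1,V_1)$ as in Lemma \ref{FT}. Then $(X')^\tau$ is a submodule of $T(P_1,V_1)\otimes Z^\tau$. It has the central character of $M(P_1)_{s'}$, where $s'=-n-1-s$, and this character is nonintegral or singular. By Lemma \ref{trans}, the corresponding summand of $T(P_1,V_1)\otimes Z^\tau$ has a finite filtration with all factors isomorphic to $M(P_1)_{s'}$. So there is a nonzero homomorphism $(X')^\tau\to M(P_1)_{s'}$. Both modules are torsion-free of rank one, so it becomes an isomorphism over $\F$.

We may therefore repeat the computation above for $X^\tau$, using the image of $w$. Now $e_{0i}$ acts as $-e_{i0}$ did. By the first formula in \eqref{roots}, it multiplies $w$ by a polynomial in the single element $\partial_i\in\h$. Since $n\ge2$, the second formula shows that $\eta=0$ for $X^\tau$. So Case 1 applies to $X^\tau$.
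\end{proof}

We close by locating the earlier modules in Theorem \ref{class}. The irreducible modules $\Omega_{1-a}$ and $W_{1-a}$ of \cite{TZ}, those of \cite{N}, and the infinite-dimensional ones in $\mathfrak A^{\rm irr}$ all have $\dim_\F Q=1$. Every irreducible difference module of higher dimension therefore gives irreducible $\mathfrak{sl}_{n+1}(\C)$-modules outside these lists. Like Block's theorem, Theorem \ref{class} takes the irreducible difference modules as given. It does not say which of the $X(Q,V)$ are free over $U(\h)$.

\end{document}
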